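# The lattice of hereditary subalgebras determines the Jordan structure of a separable C\*-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann and Bice proved that the lattice $\mathcal H(A)$ of hereditary C\*-subalgebras of $A$ determines its own ideals and quantale structure. We prove that this lattice, with no further structure, determines every separable C\*-algebra up to Jordan \*-isomorphism. The same holds for every σ-unital C\*-algebra without two-dimensional irreducible representations. Examples show that neither hypothesis in the latter statement can be dropped. For unital algebras without irreducible representations of dimension one or two, every lattice isomorphism comes from a unique ring isomorphism.

## 1. Introduction

The map $L\mapsto L\cap L^*$ identifies the lattice $\mathcal L(A)$ of closed left ideals with $\mathcal H(A)$. It is the noncommutative analogue of the lattice of open sets. We ask how much of $A$ it remembers.

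### Previous results

Akemann and Bice [AB] showed that the ∨-distributive elements of $\mathcal H(A)$ are exactly the ideals. Hence the lattice determines the quantale. They also deduced from a theorem in [BRV] that the lattice determines every postliminal algebra, but expressed doubt about that theorem's proof.

The known reconstruction theorems for general C\*-algebras use additional data.

- Ding and Ng [DN] proved that the lattice *together with orthogonality* determines $A$ up to Jordan isomorphism if $A$ has no two-dimensional irreducible representation. Kruml [Kr] announced a reconstruction from such data with a similar exception, and suggested that the data should suffice in the exceptional case too.
- Brown [Br, Corollary 4.7] proved that the *ordered vector space* of a σ-unital C\*-algebra determines its Jordan structure.

Orthogonality cannot be defined from the order [AB], so [DN] does not apply to the bare lattice. For a different lattice, the projection lattice of a von Neumann algebra, reconstruction from order alone is known; see Mori [Mo] and Ghosh [Gh, Theorem C].

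### New results

**Theorem A.** *Let $A$ be a σ-unital C\*-algebra whose image under the direct sum of its two-dimensional irreducible representations is separable (possibly zero). For any C\*-algebra $B$, the lattices $\mathcal H(A)$ and $\mathcal H(B)$ are isomorphic if and only if $A$ and $B$ are Jordan \*-isomorphic.*

*In particular, this holds for every separable $A$. If $A$ is simple and σ-unital, then $\mathcal H(A)\cong\mathcal H(B)$ if and only if $B\cong A$ or $B\cong A^{\rm op}$.*

For separable algebras, the classification therefore needs neither orthogonality nor any restriction on representations. Since $\mathcal H(A)$ is the lattice of closed faces of the cone $A_+$, it also recovers Brown's conclusion for these algebras from the face lattice alone.

**Theorem B.** *Let $A$ be unital with no irreducible representation of dimension one or two. Every lattice isomorphism $\mathcal L(A)\to\mathcal L(B)$ has the form $L\mapsto\Psi(L)$ for a unique ring isomorphism $\Psi:A\to B$.*

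**Theorem C.** *There are two families $(A_t)$ and $(C_t)$, $0<t\le 1/2$, each consisting of pairwise non-Jordan-\*-isomorphic C\*-algebras with isomorphic lattices, such that:*

1. *$A_t$ is unital, its irreducible representations have dimensions one and two, and the lattice isomorphisms preserve orthogonality;*
2. *the irreducible representations of $C_t$ have dimensions one and three.*

Thus neither hypothesis of Theorem A can be dropped. The postliminal corollary in [AB] fails even up to Jordan isomorphism, and the lattice with orthogonality is not a complete Jordan invariant in general. Related non-σ-unital examples appear in [Br, §6].

The proof of Theorem A starts from semilinear maps in the irreducible representations. We show that they are locally bounded (§3), that they respect the algebras (§4), and that they can be made isometric (§5). Two-dimensional representations need a topological argument (§6). The pieces are glued in §7.

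## 2. Preliminaries

We use standard representation theory from [Di], including Kadison's transitivity theorem for finitely many inequivalent irreducible representations, with its norm estimate. We also use the fundamental theorem of projective geometry and the following four results.

- **Fillmore–Longstaff [FL].** An isomorphism between the lattices of closed subspaces of two infinite-dimensional complex Hilbert spaces is induced by a bounded invertible linear or conjugate-linear map.
- **Fell [Fe].** If all irreducible representations of a C\*-algebra have dimension $n<\infty$, it is the algebra of $C_0$-sections of a locally trivial $M_n$-bundle over its spectrum, which is locally compact Hausdorff.
- **Kneser [Kn].** The inclusion of $SO(3)$ in the group of orientation-preserving homeomorphisms of $S^2$, with the uniform topology, is a homotopy equivalence.
- **Glimm [Gl].** A C\*-subalgebra of a unital C\*-algebra $C$ that contains $1$ and separates the weak\* closure of the pure states of $C$ equals $C$.

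Choose a representation $\pi_x$ on $H_x$ for each $x\in X=\hat A$. We write $a_x=\pi_x(a)$ and often omit the subscript. For $S\subset X$, let $A_S$ be the image of $A$ under $\bigoplus_{x\in S}\pi_x$.

A *closed family* is a family $p=(p_x)$ of the form $p_x=\{\xi\in H_x:L\xi=0\}$ with $L\in\mathcal L(A)$. Every closed left ideal is the annihilator of its family [Di, 2.9.5]. Joins of left ideals correspond to intersections of families.

For $h\in A_{sa}$ and closed $\Delta\subset\mathbb R$, the spectral subspaces of the $h_x$ form a closed family $E_h(\Delta)$. We use the same symbol for the spectral projection. If $v$ is invertible in the unitization $\tilde A$, then $p\mapsto vp$ is an automorphism of the lattice of closed families.

Fix a lattice isomorphism $\Phi:\mathcal L(A)\to\mathcal L(B)$. The coatoms of $\mathcal L(A)$ are the left ideals $L_\xi=\{a:a\xi=0\}$ for $0\neq\xi\in H_x$. By transitivity,
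$$L_\eta\supset L_{\xi_1}\cap\dots\cap L_{\xi_n}\iff\eta\in\operatorname{span}(\xi_1,\dots,\xi_n)\subset\textstyle\bigoplus_x H_x .$$
So coatoms correspond to lines $[\xi]$, and two distinct lines lie in the same $H_x$ exactly when a third coatom contains the meet of their coatoms.

Thus $\Phi$ identifies $\hat B$ with $X$. Write $\rho_x$ and $H'_x$ for the representations of $B$. Then $\Phi$ gives bijections $\theta_x:\mathbb P(H_x)\to\mathbb P(H'_x)$ that preserve linear dependence in both directions. They carry the family $p$ of $L$ to the family $\theta p$ of $\Phi(L)$. Two-sided ideals correspond to families with every $p_x\in\{0,H_x\}$, so the identification of the spectra is a homeomorphism.

Partition $X=X_1\sqcup X_2\sqcup X_{\ge3}$ by dimension. The sets $X_1$ and $X_1\cup X_2$ are closed. Let $I\subset A$ and $J\subset B$ be the intersections of the kernels of all characters, so that $A/I=C_0(X_1)=B/J$.

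For an ultrafilter $\omega$ on $X$, put $I_\omega=\{a:\lim_\omega\|a_x\|=0\}$, and define $J_\omega\subset B$ likewise. Functional calculus gives $I_\omega=\bigvee_{S\in\omega}\bigcap_{x\in S}\ker\pi_x$. Hence
$$\Phi(I_\omega)=J_\omega.\tag{2.1}$$

An algebra $A$ is σ-unital exactly when every subset of $\mathcal L(A)$ with join $A$ has a countable subset with join $A$. For one direction, approximate a strictly positive element. For the other, use $A=\bigvee_a\overline{Aa}$.

**Until §8 we assume that $A$, and hence $B$, is σ-unital.** Fix strictly positive contractions $e\in A$ and $f\in B$.

Call $x$ *tame* if $\theta_x$ is induced by a bounded invertible linear or conjugate-linear map $T_x$. In that case put $\kappa(x)=\|T_x\|\|T_x^{-1}\|$. Characters are tame with $\kappa=1$. In dimension at least two, $T_x$ is unique up to a scalar. Call $S\subset X$ *bounded* if its points are tame and $\sup_S\kappa<\infty$.

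For non-tame $x\in X_{\ge3}$, choose a semilinear bijection $T_x$ inducing $\theta_x$. It is necessarily discontinuous. Let $X'$ be the set on which $T_x$ has now been defined, namely $X_{\ge3}$ together with the tame points.

## 3. Automatic boundedness

Call a closed family $q$ *compact* if every decreasing sequence of closed families with zero intersection has a member that meets $q$ in zero. Lattice isomorphisms preserve this property.

For $c\in A_+$ and $\delta>0$, the family $q=E_c[\delta,\infty)$ is compact. Indeed, suppose $p^n\downarrow0$ and $\xi_n\in p^n\cap q$ are unit vectors. The annihilators of the $p^n$ have dense union, so $a\xi_n\to0$ for all $a\in A$. This contradicts $\|c\xi_n\|\ge\delta$.

**Lemma 3.1.** *Let $p,q$ be closed families for $B$, with $q$ compact and $p\cap q=0$. There is $C$ such that $\|\eta\|\le C\|\eta-\xi\|$ for all $x$, $\xi\in p_x$ and $\eta\in q_x$.*

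*Proof.* Otherwise there are unit vectors $\eta_n\in q_{x_n}$ with $\operatorname{dist}(\eta_n,p_{x_n})\to0$. The annihilators of $p$ and $q$ have dense sum, so $f\eta_n\to0$.

Each $f_x$ is injective. Passing to a subsequence, we can therefore choose disjoint compact intervals $\Delta_n\subset(0,1/n]$ such that $\eta_n'=E_f(\Delta_n)\eta_n$ satisfies $\|\eta_n-\eta'_n\|<8^{-n}$. Transitivity gives $c_n\in B$ with $c_n\eta'_n=\eta_n-\eta'_n$ and $\|c_n\|<2^{-n}$.

Choose continuous $\varphi_n:[0,1]\to[0,1]$ equal to $1$ on $\Delta_n$ and vanishing at $0$ and on the other intervals. Then $v=1+\sum c_n\varphi_n(f)$ is invertible and $v\eta'_n=\eta_n$. The closed families $vE_f[0,1/n]$ decrease to zero and all meet $q$ nontrivially, contradicting compactness. ∎

**Lemma 3.2.** *Let $c\in A_+$, $\delta>0$, $b=(c-\delta)_+$ and $p=\ker c$.*

(a) *For $a,a'\in A$ there is $C$ with $\|T_xaba'\xi\|\le C\|T_x\xi\|$ for all $x\in X'$ and $\xi\in p_x$.*

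(b) *There is $C$ with $\|T_x\|\,\|b_x\|\,\|\xi\|\le C\|T_x\xi\|$ for all tame $x$ and $\xi\in p_x$.*

(c) *Let $x_1,x_2,\ldots\in X'$ be non-tame, repetitions allowed. Let $\xi_n\in p_{x_n}$ and $a'\in A$. Then the vectors $\zeta_n=ba'\xi_n$ are linearly dependent.*

*Proof.* (a) By additivity we may assume $\|a\|<1$ and $2\|b\|\|a'\|<1$. Put $q=E_c[\delta,\infty)$, $v=1+a$ and $d=vba'$.

Since $p\perp q$ and $\|a\|<1$, we have $p\cap vq=0$. The range of $d$ lies in $vq$, so $(1+d)p\cap vq=0$. The family $(1+d)p$ is closed and $vq$ is compact. Applying Lemma 3.1 to their images under $\theta$ gives
$$\|T_xd\xi\|\le C\|T_xd\xi-T_x(1+d)\xi\|=C\|T_x\xi\|.$$
The same argument applies with $a=0$, and $aba'=d-ba'$. This proves (a).

(b) For tame $x$ and $0\ne\xi\in p_x$, consider the bounded real-bilinear maps $(a,a')\mapsto T_xaba'\xi/\|T_x\xi\|$. They are pointwise bounded by (a), hence uniformly bounded. By Kaplansky density their norms are $\|T_x\|\|b_x\|\|\xi\|/\|T_x\xi\|$.

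(c) Suppose the $\zeta_n$ are independent. By transitivity, $a\mapsto a\zeta_n$ maps $\bigcap_{m<n}L_{\zeta_m}$ onto $H_{x_n}$, so it is an open map. A discontinuous additive map is unbounded on every neighbourhood of zero. We can thus choose inductively $a_n\in\bigcap_{m<n}L_{\zeta_m}$ with $\|a_n\|\le2^{-n}$ and
$$\|T_{x_n}(a_1+\dots+a_n)\zeta_n\|>n\|T_{x_n}\xi_n\|.$$
Then $a=\sum a_n$ contradicts (a). ∎

Say that $A$ is *scalar along* an ultrafilter $\omega$ if $\lim_\omega\operatorname{dist}(a_x,\mathbb C1)=0$ for all $a$. In that case $\lim_\omega\|a_x-\chi(a)1\|=0$ for some $\chi\in X_1\cup\{0\}$, and $I_\omega=\ker\chi$.

**Proposition 3.3.**

(a) *Every infinite-dimensional $x$ is tame.*

(b) *Let $\omega$ be a free ultrafilter containing $X'$. If $A$ or $B$ is not scalar along $\omega$, then $\omega$ contains a bounded set.*

*Proof.* (a) If $\pi_x(A)$ and $\rho_x(B)$ both contain the compact operators, every closed subspace of $H_x$ or $H'_x$ is a component of a closed family. Then [FL] applies.

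Otherwise, by symmetry, $\pi_x(A)$ contains no nonzero compact operator. Choose $h\in A_{sa}$ such that $h_x$ has eigenvalues $\pm1$. In Lemma 3.2 take $c=h_+$ and $\delta=1/2$. For some $a'$, the operator $(ba'h_-)_x$ is nonzero and hence has infinite rank. The range of $(h_-)_x$ lies in $p_x$, so Lemma 3.2(c) shows that $x$ is tame.

(b) By symmetry, assume $A$ is not scalar along $\omega$. There are $h\in A_{sa}$ and $s>0$ with
$$\lim_\omega\min\operatorname{sp}(h_x)<s<\lim_\omega\max\operatorname{sp}(h_x).$$
Put $c=(h-s)_+$ and $p=\ker c$. For small $\delta>0$ and $b=(c-\delta)_+$, the set
$$S=\{x\in X':p_x\neq0,\ \|b_x\|\ge\delta\}$$
belongs to $\omega$.

Only finitely many points of $S$ are non-tame. Indeed, given distinct non-tame $x_n\in S$, choose nonzero $\xi_n\in p_{x_n}$. By Baire's theorem some $a'$ satisfies $ba'\xi_n\ne0$ for all $n$, contradicting Lemma 3.2(c). Discard the non-tame points. Lemma 3.2(b) now gives
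$$\|T_x\|\|\xi\|\le C\|T_x\xi\|\qquad(x\in S,\ \xi\in p_x).$$

The element $c$ annihilates $p$ and is not in $I_\omega$. By (2.1), some positive $c'\notin J_\omega$ annihilates $\theta p$. Apply Lemma 3.2(b) to $\Phi^{-1}$, to $c'$, and to a positive $\delta'<\lim_\omega\|c'_x\|$. On a smaller set in $\omega$ we get
$$\|T_x^{-1}\|\|T_x\xi\|\le C'\|\xi\|\qquad(\xi\in p_x).$$
Multiplying the two estimates gives $\kappa\le CC'$ on that set. ∎

## 4. Recovering multiplication on bounded sets

In §§4–5, fix a bounded set $S\supset X_1$. Rescale the $T_x$ so that the real-linear operator $T=\bigoplus_{x\in S}T_x$ satisfies $\|T\|,\|T^{-1}\|\le K<\infty$. For a set of operators, brackets denote the closed real-linear span. Put
$$\mathcal A=(A_{sa}+I)_S,\qquad \mathcal B=(B_{sa}+J)_S.$$
These are the closed real \*-algebras of elements of $A_S$ and $B_S$ that are real at every character.

**Proposition 4.1.**

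(a) *Every point of $\overline S$ is tame.*

(b) *$[\mathcal BT\mathcal A]=\mathcal BT$ and $[\mathcal AT^{-1}\mathcal B]=\mathcal AT^{-1}$.*

*Proof.* **Step 1: generators of $I$.** Let $N$ be the set of square-zero elements of the form
$$a=(h-\delta)_+\,z\,(-h-\delta)_+\qquad(h\in A_{sa},\ z\in A,\ \delta>0).\tag{4.1}$$
We claim that $N$ generates $I$ as a closed real algebra. This is essentially known; compare [Ro].

The set $N$ is invariant under complex scalars, adjoints and conjugation by unitaries of $\tilde A$. So the closed real algebra $C$ it generates is a C\*-algebra. Differentiating unitary conjugations shows that $zw-wz\in C$ for $z\in A$ and $w\in C$.

For $a\in N$ we have $a^*Aa^*\subset N$. With $w=aa^*$, it follows that
$$zw^2=(zw-wz)w+a\,(a^*zaa^*)\in C.$$
Functional calculus then gives $Aa\subset C$, so $C$ is an ideal. By transitivity, the irreducible representations that annihilate $N$ are exactly the characters. Hence $C=I$.

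**Step 2: transporting a generator.** Take $a$ as in (4.1) and put
$$p=E_h(-\infty,0],\qquad r=E_h[0,\infty),\qquad q=E_h[\delta,\infty).$$
The element $a$ annihilates $r$ and has range in $q$, and $1+a$ is invertible. Thus $(1+a)p$ is closed, meets $q$ in zero, and contains $p\cap r$. Writing $M_p\subset B$ for the annihilator of $\theta p$, and similarly for the other families, we obtain
$$B=\overline{M_{(1+a)p}+M_q},\qquad M_{(1+a)p}\subset\overline{M_p+M_r}.$$

Let $c\in B$ and $\varepsilon>0$. Choose $b\in M_{(1+a)p}$ with $\operatorname{dist}(c-b,M_q)<\varepsilon$. Then choose $d\in M_r$ with $\operatorname{dist}(b+d,M_p)<\varepsilon$. Suppose that, in some irreducible representation $y$,
$$\xi'\in(\theta p)_y,\qquad\eta'\in(\theta q)_y,\qquad\xi'+\eta'\in(\theta((1+a)p))_y.\tag{4.2}$$
Then $b(\xi'+\eta')=0$, so
$$\|c\eta'-d\xi'\|=\|(c-b)\eta'-(b+d)\xi'\|\le\varepsilon(\|\xi'\|+\|\eta'\|).\tag{4.3}$$

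For $x\in S$ and $\xi\in p_x$, this applies to $\xi'=T\xi$ and $\eta'=Ta\xi$. On $p_x^\perp\subset r_x$, both $cTa$ and $dT$ vanish. Therefore, as operators over $S$,
$$\|cTaT^{-1}-d\|\le\varepsilon K^2(1+\|a\|).$$
Letting $\varepsilon\to0$ gives $cTaT^{-1}\in B_S$. By Step 1,
$$B_STI\subset B_ST.\tag{4.4}$$
For $y\in\overline S$, the representation $\rho_y$ factors through $B_S$. Passing to the limit in (4.3) gives
$$\rho_y(cTaT^{-1})\xi'=\rho_y(c)\eta'\quad\text{whenever (4.2) holds.}\tag{4.5}$$

**Step 3: proof of (a).** Let $y\in\overline S\setminus X_1$, and let $\xi,\eta\in H_y$ be orthonormal. By transitivity, choose $h$ with $h\xi=-\xi$ and $h\eta=\eta$. Then choose $a$ as in (4.1), with $\delta=1/2$ and $a\xi=\eta$.

Fix nonzero $\xi'\in\theta_y[\xi]$ and $\eta'\in\theta_y[\eta]$. Define an injective function $\varphi:\mathbb C\to\mathbb C$ by
$$\theta_y[\xi+\lambda\eta]=[\xi'+\varphi(\lambda)\eta'].$$
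Applying (4.5) to $\lambda a$ gives
$$\rho_y(cT(\lambda a)T^{-1})\xi'=\varphi(\lambda)\rho_y(c)\eta'\qquad(c\in B).\tag{4.6}$$
Hence $\varphi$ is real-linear.

If $3\le\dim H_y<\infty$, it follows that the field automorphism associated with $T_y$ is continuous, so $y$ is tame. Infinite-dimensional $y$ are tame by Proposition 3.3.

If $\dim H_y=2$, write $\varphi(\lambda)=\alpha\lambda+\beta\bar\lambda$. Interchanging $\xi$ and $\eta$ shows that $1/\varphi(1/\mu)=\alpha'\mu+\beta'\bar\mu$ for $\mu\neq0$. Thus
$$(\alpha\lambda+\beta\bar\lambda)(\alpha'/\lambda+\beta'/\bar\lambda)=1\qquad(\lambda\ne0),$$
which forces $\alpha\beta'=\beta\alpha'=0$. Since $(\alpha',\beta')\ne0$, either $\alpha=0$ or $\beta=0$. Again $y$ is tame.

**Step 4: proof of (b).** By (4.4), $[B_STIT^{-1}]$ is a closed left ideal of $B_S$. It vanishes at all characters. By (4.6), it annihilates no nonzero vector in any other irreducible representation of $B_S$. It therefore equals $J_S$:
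$$[B_STI]=J_ST.\tag{4.7}$$
In particular $J_STA\subset J_ST$.

Let $h\in A_{sa}$ and $k\in B_{sa}$ agree on $X_1$, and let $c\in B$. We claim that
$$R:=c(kT-Th)\in J_ST.\tag{4.8}$$
Let $(u_i)$ be an approximate unit of $J$. Since $u_iR\in J_ST$, it suffices to show that $\|(1-u_i)R\|\to0$.

Let $\Delta$ be a closed interval of length $\varepsilon$, let $t\in\Delta$, and let $\psi:\mathbb R\to\Delta$ be the nearest-point map. The element $c(k-\psi(k))$ vanishes at every character $\chi$ with $\chi(h)\in\Delta$. So it lies in $\overline{M_{E_h(\Delta)}+J}$, and consequently
$$\|(1-u_i)c(k-\psi(k))TE_h(\Delta)\|\to0.$$
Since $kT-Th=(k-\psi(k))T+(\psi(k)-t)T-T(h-t)$, we get
$$\limsup_i\|(1-u_i)RE_h(\Delta)\|\le2K\|c\|\varepsilon.$$

Partition $[-\|h\|,\|h\|]$ into $n$ intervals of equal length, and apply this estimate to their closures. The spectral projections of the parts are orthogonal, so Cauchy–Schwarz gives
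$$\limsup_i\|(1-u_i)R\|\le4K\|c\|\|h\|/\sqrt n.$$
This proves (4.8).

Every $h\in A_{sa}$ has a matching $k\in B_{sa}$, and conversely. Also, (4.7) gives $J_ST=[J_STI]\subset[\mathcal BT\mathcal A]$. Together with (4.7) and (4.8), this yields $[\mathcal BT\mathcal A]=\mathcal BT$. The other identity follows by symmetry. ∎

## 5. Making the maps isometric

Choose a locally finite sequence of nonnegative functions $\gamma_j\in C_c(0,1]$ with $\sum\gamma_j^2=1$, and put $g_j=\gamma_j(e)$. For a bounded invertible linear or conjugate-linear map $R:H_x\to H'_x$, define
$$G_x(R)=\sum_j\pi_x(g_j)(R^*R)^{-1}\pi_x(g_j).$$
Adjoints are taken for the real inner products. The sum converges strongly to a positive invertible complex-linear operator. Let
$$U_x(R)=\text{the polar part of }\ \rho_x(f)\,R\,G_x(R)^{1/2}.$$
This is unitary or antiunitary. Rescaling $R$ changes it only by a phase. In particular, conjugation by $U_x(T_x)$ does not depend on $S$.

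**Proposition 5.1.** *The operator $U=\bigoplus_{x\in S}U_x(T_x)$ satisfies $U\mathcal AU^*=\mathcal B$.*

The square-root argument below goes back to Gardner [Ga] and Okayasu [Ok]. The final polar decomposition follows Brown [Br, Theorem 3.1].

*Proof.* Put $\mathcal X=\mathcal BT$ and $\mathcal Y=\mathcal AT^{-1}$. Proposition 4.1 gives
$$[\mathcal X\mathcal A]=\mathcal X,\quad[\mathcal Y\mathcal B]=\mathcal Y,\quad\mathcal X\mathcal Y\subset\mathcal B,\quad\mathcal Y\mathcal X\subset\mathcal A.$$
Hence $Z=[\mathcal X^*\mathcal X]=T^*\mathcal BT$ and $W=[\mathcal Y\mathcal Y^*]$ are self-adjoint nondegenerate $\mathcal A$-bimodules, and
$$WZ\subset\mathcal A,\qquad ZW\subset\mathcal A,\qquad\mathcal XW\mathcal X^*\subset\mathcal B.$$

Let $G=\sum g_j(T^*T)^{-1}g_j$. Each term lies in $W$. The elements of $\mathcal A$ annihilated on both sides by all but finitely many $g_j$ are dense. So $G\mathcal A$ and $\mathcal AG$ lie in $W$.

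We need a similar operator for $Z$. Choose a positive contraction $\hat g_j\in\mathcal A$ with $\hat g_jg_j=g_j$. Since $\mathcal Y=[\mathcal Y\mathcal B]$, there is a positive contraction $u_j\in\mathcal B$ with $\|\hat g_jT^{-1}(1-u_j)T\|\le1/2$. For $\zeta$ in the range of $g_j$, this gives $\|\zeta\|\le2K\|u_jT\zeta\|$. Therefore
$$D=\sum g_jT^*u_j^2Tg_j$$
satisfies $(2K)^{-2}\le D\le K^2$. As before, $D\mathcal A$ and $\mathcal AD$ lie in $Z$.

By nondegeneracy, $GZ\subset\mathcal A$ and $WD\subset\mathcal A$. So the invertible operator $GD$ multiplies $\mathcal A$ into itself from both sides. Such multipliers form a closed unital real \*-algebra. This algebra is inverse-closed, by functional calculus and the formula $m^{-1}=(m^*m)^{-1}m^*$. Hence
$$\mathcal A=GD\mathcal A\subset GZ\subset\mathcal A.$$
Taking adjoints, $GZ=\mathcal A=ZG$. It follows that $G\mathcal AG^{-1}=\mathcal A$.

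On the algebra of bounded complex-linear operators, $\operatorname{Ad}G^{1/2}$ has spectrum in $(0,\infty)$. It is therefore the principal square root of $\operatorname{Ad}G$. By the binomial series, it is a norm limit of real polynomials in $\operatorname{Ad}G$. The same holds for the inverses. So $G^{1/2}$ normalizes $\mathcal A$, and
$$G^{1/2}ZG^{1/2}=G^{-1/2}\mathcal AG^{1/2}=\mathcal A.$$

Let $V=fTG^{1/2}=U|V|$. The last identity shows that $V^*V\in\mathcal A$ and that $V^*\mathcal BV$ is a dense subset of $\mathcal A$. Since $V^*=|V|U^*$, the powers $|V|^{1/n}$ form an approximate unit for $\mathcal A$. Hence $|V|\mathcal A|V|$ is dense in $\mathcal A$.

On the other side,
$$V\mathcal AV^*=fT\mathcal AGT^*f\subset\mathcal XW\mathcal X^*\subset\mathcal B.$$
Since $fT\in[\mathcal X\mathcal A]$, we also have $VV^*\in\mathcal B$. This element dominates a positive multiple of $f^2$, so $|V^*|\mathcal B|V^*|$ is dense in $\mathcal B$. Finally,
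$$U|V|\mathcal A|V|U^*=V\mathcal AV^*\subset\mathcal B,\qquad U^*|V^*|\mathcal B|V^*|U=V^*\mathcal BV\subset\mathcal A.$$
Taking closures proves the proposition. ∎

## 6. Two-dimensional representations

Given unitaries or antiunitaries $U_x:H_x\to H'_x$, and elements $h\in A_{sa}$ and $k\in B_{sa}$, write
$$d_{h,k}(x)=\|U_xh_xU_x^*-k_x\|.$$

**Proposition 6.1.** *Suppose $A_{X_2}$ is separable. There are unitaries or antiunitaries $U_x$ for $x\in X_2$, equal to $U_x(T_x)$ at tame points, such that $d_{h,k}\in C_0(X_2)$ whenever $h$ and $k$ agree on $X_1$.*

*Proof.* The spectrum $\overline{X_2}\subset X_1\cup X_2$ of $A_{X_2}$ is second countable. By Fell's theorem, $I_{X_2}$ and $J_{X_2}$ are section algebras of $M_2$-bundles over the locally compact metrizable space $X_2$. The algebra $B_{X_2}$ is an extension of $C_0(\overline{X_2}\cap X_1)$ by $J_{X_2}$, so it too is separable.

Locally we may identify $H_x$ and $H'_x$ with $\mathbb C^2$ so that all maps $x\mapsto a_x$ and $x\mapsto b_x$ are continuous. The projective lines form two sphere bundles with structure group $SO(3)$.

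**Step 1: limits of vectors.** Let $(x_n)$ be distinct points of $X_2$, none of which is an accumulation point of the sequence. Let $\xi_n\in H_{x_n}$ and $\eta_n\in\theta_{x_n}[\xi_n]$ be unit vectors. We claim that
$$\Phi\{a:a\xi_n\to0\}=\{b:b\eta_n\to0\}.\tag{6.1}$$

By metrizability, the $x_n$ have pairwise disjoint open neighbourhoods. If $a\xi_n\to0$, choose sections $a_n\in I_{X_2}$ supported in these neighbourhoods, with $a_n\xi_n=a\xi_n$ and $\|a_n\|=\|a\xi_n\|$. Lift $\sum_{n\ge N}a_n$ to an element of $A$ of the same norm, and subtract it from $a$. This shows that
$$\{a:a\xi_n\to0\}=\bigvee_N\bigcap_{n\ge N}L_{\xi_n}.$$
The same holds in $B$, which proves (6.1).

Now let $x$ be non-isolated in $X_2$, and work in a chart. By (6.1), if distinct points $x_n\ne x$ tend to $x$ and $z_n\to z$ in $S^2$, then $\theta_{x_n}(z_n)\to\theta_x(z)$.

It follows that $\theta_x$ is continuous. Indeed, given $z_j\to z$, choose increasing $n_j$ with $\theta_{x_{n_j}}(z_j)$ within $1/j$ of $\theta_x(z_j)$, and apply the preceding sentence. Thus $\theta_x$ is a homeomorphism. By compactness of $S^2$, we also have $\theta_y\to\theta_x$ uniformly as $y\to x$.

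**Step 2: poles.** Choose $h_j\in A_{sa}$ with $\|h_j\|\le2^{-j}$ whose images span a dense subspace of $A_{X_2}$. Let $v_j(x)$ be the traceless part of $(h_j)_x$. On the three-dimensional Euclidean space of traceless self-adjoint operators on $H_x$, put
$$Q_x=\sum_j v_j(x)\otimes v_j(x).$$
Let $\lambda(x)>0$ be its largest eigenvalue, and let $r(x)$ be the ratio of the second largest to the largest. Both are continuous.

Where $r(x)<1$, the top eigenspace of $Q_x$ is spanned by one self-adjoint operator. Call its two eigenlines the *poles* at $x$. They form an unordered antipodal pair that depends continuously on $x$.

The function $\kappa$ is bounded on the tame points of $\{\lambda\ge\varepsilon\}$, for each $\varepsilon>0$. Otherwise a free ultrafilter on a sequence with $\kappa\to\infty$ would contradict Proposition 3.3(b). We can therefore choose a continuous $\beta:(0,\infty)\to(0,\infty)$ with
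$$\log\kappa(x)\le\beta(\lambda(x))\qquad(x\in X_2\text{ tame}).\tag{6.2}$$

**Step 3: a continuous family of Möbius maps.** Let $\mathcal M$ be the group of Möbius and anti-Möbius maps. We construct a continuous family $m_x:\mathbb P(H_x)\to\mathbb P(H'_x)$ of such maps with the following properties:

1. $m_x=\theta_x$ at tame points;
2. $m_x$ agrees with $\theta_x$ on the poles when $r(x)\le1/2$;
3. if $r(x)\le1/2$, $R_x$ induces $m_x$, and $\xi^1,\xi^2$ are unit vectors along the poles, then $s(x)=\log(\|R_x\xi^1\|/\|R_x\xi^2\|)$ satisfies $|s(x)|\le\beta(\lambda(x))$.

First we replace $\theta$ by a family of homeomorphisms. Let $\delta(x)$ be the uniform distance from $\theta_x$ to the set of homeomorphisms that agree with it on the poles. No condition is imposed if $r(x)=1$. If $\theta_x$ is a homeomorphism, put $\theta'_x=\theta_x$. Otherwise $x$ is isolated and $\delta(x)>0$; choose $\theta'_x$ in that set within $2\delta(x)$ of $\theta_x$.

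If $x$ is non-isolated, then $\delta(y)\to0$ as $y\to x$. To see this, note that $\theta_y\to\theta_x$ uniformly and that $\theta_x$ keeps antipodal pairs uniformly apart. So we can match $\theta_y$ on the poles at $y$ by composing $\theta_x$ with a Möbius map that tends to the identity. Hence $\theta'$ is a continuous family of homeomorphisms satisfying 1 and 2.

Next we deform $\theta'$ into $\mathcal M$. Let $\Gamma$ be the group of orientation-preserving homeomorphisms of the Riemann sphere fixing $0,1,\infty$. Composition is a homeomorphism $\mathcal M\times\Gamma\to\operatorname{Homeo}(S^2)$. By Kneser's theorem, $\Gamma$ is therefore contractible.

Let $c_t$ be a contraction of $\Gamma$, with $c_0=\mathrm{id}$ and $c_1\equiv1$. Replacing $c_t(\gamma)$ by $c_t(1)^{-1}c_t(\gamma)$, we may assume $c_t(1)=1$. Then
$$D_t(m\gamma)=m\,c_t(\gamma)$$
deforms $\operatorname{Homeo}(S^2)$ into $\mathcal M$. It fixes $\mathcal M$ pointwise and does not change the images of $0$ and $\infty$.

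Cover $X_2$ by a locally finite sequence of charts $O_i$, each of which either lies in $\{r>1/2\}$ or has its poles at $0,\infty$ throughout. Choose continuous $\tau_i:X_2\to[0,1]$ supported in $O_i$, such that the sets $\{\tau_i=1\}$ cover $X_2$. Starting from $\theta'$, apply $D_{\tau_i(x)}$ in the chart $O_i$, successively for $i=1,2,\dots$. The process is locally finite, and a value in $\mathcal M$ never changes again. The result is a continuous $\mathcal M$-valued family satisfying 1 and 2.

Finally we arrange 3. On $\{r<1\}$, define $s$ as in 3, and let $\tilde s$ be its truncation to $[-\beta(\lambda),\beta(\lambda)]$. Choose a continuous $\tau:X_2\to[0,1]$ equal to $1$ on $\{r\le1/2\}$ and to $0$ on $\{r\ge3/4\}$. In the basis $\xi^1,\xi^2$, replace $R_x$ by
$$R_x\operatorname{diag}\big(\exp(\tau(x)(\tilde s(x)-s(x))),\,1\big).$$
Interchanging the poles changes this only by a scalar. The resulting family is thus well defined and continuous. It satisfies 2 and 3, and it satisfies 1 by (6.2).

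Put $U_x=U_x(R_x)$, taking $R_x=T_x$ at tame points. Up to scalars, $R_x$ can be chosen locally continuously. The matrices $e_x$ and $f_x$ are invertible, and the sum defining $G_x(R_x)$ is locally finite. Hence every $d_{h,k}$ is continuous on $X_2$.

**Step 4: behaviour at infinity.** Let $h$ and $k$ agree on $X_1$. Let $(x_n)$ be distinct points with no accumulation point in $X_2$. It suffices to find a subsequence along which $d_{h,k}\to0$.

Choose orthonormal bases. By separability, pass to a subsequence along which $\pi_{x_n}\to\pi$ and $\rho_{x_n}\to\rho$ pointwise. Neither limit is irreducible, since $(x_n)$ does not converge in $X_2$. So each is a sum of two members of $X_1\cup\{0\}$. By (6.1), if corresponding unit vectors converge, $\xi_n\to\xi$ and $\eta_n\to\eta$, then
$$\Phi\{a:\pi(a)\xi=0\}=\{b:\rho(b)\eta=0\}.\tag{6.3}$$

Suppose $\pi=\chi_1\oplus\chi_2$ is not scalar, and label the summands so that $\chi_1\ne0$. Let unit vectors $\xi^j_n$ tend to the corresponding basis vectors $\zeta_j$. Passing to a subsequence, let unit vectors $\eta^j_n\in\theta_{x_n}[\xi_n^j]$ tend to $\eta^j$. By (6.3), the annihilator of $\eta^j$ is $\ker\chi_j\subset B$. Three things follow:

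- $\rho$ is also $\chi_1\oplus\chi_2$, and we choose its basis $\zeta_1,\zeta_2$ accordingly;
- $\eta^1$ and $\eta^2$ are independent, and $\eta^2\in\mathbb C\zeta_2$;
- if $\chi_2\ne0$, then $\eta^1\in\mathbb C\zeta_1$.

The same argument with $A$ and $B$ interchanged shows that if $\pi$ is scalar, so is $\rho$. In that case (6.3) shows that they are given by the same member of $X_1\cup\{0\}$. Then $d_{h,k}(x_n)\to0$, as required.

We return to the non-scalar case. Here $Q_{x_n}$ tends to an operator of rank one. So $r(x_n)\to0$, $\lambda(x_n)$ has a positive limit, and we may take the $\xi_n^j$ along the poles.

Normalize $\|R_{x_n}\|=1$, and pass to a subsequence with $R_{x_n}\to R$. By properties 2 and 3, $R\zeta_j$ is a nonzero multiple of $\eta^j$. Thus $R$ is invertible. Passing to a further subsequence, $G_{x_n}(R_{x_n})\to G$ and $U_{x_n}(R_{x_n})\to U$, with $G$ positive and invertible.

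Choose $\varphi\in C_c(0,1]$ with $\varphi(\chi_1(e))=1$. Only finitely many products $g_j\varphi(e)$ are nonzero. Multiplying by $\varphi(e)$ and taking limits gives
$$G\zeta_1=\sum_j\pi(g_j)(R^*R)^{-1}\pi(g_j)\zeta_1.$$
This vector lies in $\mathbb C\zeta_1$. Indeed, if $\chi_2\neq0$ then $R$ is diagonal, and if $\chi_2=0$ then every $\pi(g_j)$ has range in $\mathbb C\zeta_1$. So $G$ is diagonal.

In both cases $\rho(f)R$ is diagonal and does not annihilate $\zeta_1$. The same is then true of $V=\rho(f)RG^{1/2}$. Since $V=U|V|$, the isometry $U$ preserves $\mathbb C\zeta_1$ and is therefore diagonal. Consequently
$$U\pi(h)U^*=\operatorname{diag}(\chi_1(h),\chi_2(h))=\rho(k),$$
and $d_{h,k}(x_n)\to0$. ∎

## 7. Proofs of Theorems A and B

Call $Y\subset X$ *admissible* if $Y=S\cup F$, where $S\supset X_1$ is bounded and $F$ is a finite set of non-tame points. Finite unions of admissible sets are admissible.

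By Propositions 3.3(a) and 4.1(a), the points of $F$ are finite-dimensional and lie outside $\overline S$. They are closed points of $X$, so the Chinese remainder theorem gives
$$A_Y=A_S\oplus\bigoplus_{y\in F}B(H_y),\qquad B_Y=B_S\oplus\bigoplus_{y\in F}B(H'_y).\tag{7.1}$$

*Proof of Theorem A.* A Jordan \*-isomorphism is a linear order isomorphism. It preserves closed faces of the positive cone, and so induces an isomorphism of the lattices.

Conversely, let $\Phi$ be given. Put $U_x=U_x(T_x)$ at tame points, and define $U_x$ on $X_2$ by Proposition 6.1. At the remaining points, which are finite-dimensional, choose any unitary $H_x\to H'_x$. We record two facts.

**(I)** *If $Y$ is admissible, then for each $h\in A_{sa}$ there is $k\in B_{sa}$ with $d_{h,k}|_Y=0$. Likewise, for each $k$ there is such an $h$.*

This follows from Proposition 5.1 and (7.1).

**(II)** *For each ultrafilter $\omega$ on $X$ there is an admissible $Y$ such that $d_{h,k}|_Y=0$ implies $\lim_\omega d_{h,k}=0$.*

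This is clear if $\omega$ is principal or contains a bounded set. If $X_2\in\omega$, then $\omega$ converges either to some $y\in X_2$ or to infinity in $X_2$. By Proposition 6.1 we may take $Y=X_1\cup\{y\}$ or $Y=X_1$, respectively. In the remaining case, Proposition 3.3(b) shows that both algebras are scalar along $\omega$. By (2.1), their limits are the same member of $X_1\cup\{0\}$, so $Y=X_1$ works.

Adjoin to $X$ a point $\infty$ with fibre $\mathbb C$, on which $B$ acts as zero. Fix $h\in A_{sa}$. Define $m_x=U_xh_xU_x^*$ for $x\in X$, and $m_\infty=0$. Let
$$C=C^*(B,1,m)\subset\prod_{x\in X\cup\{\infty\}}B(H'_x).$$
The vector states of the individual fibres detect positivity in $C$. Their weak\* closure therefore contains all pure states [Di, 3.4.1]. So for each $\phi$ in the weak\* closure of the pure states, there is an ultrafilter $\omega$ on $X\cup\{\infty\}$ with
$$|\phi(z)|\le\lim_\omega\|z_x\|\qquad(z\in C).$$

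Take two such states $\phi,\phi'$, with ultrafilters $\omega,\omega'$. Both vanish on the ideal
$$N=\{z\in C:\lim_\omega\|z_x\|=\lim_{\omega'}\|z_x\|=0\}.$$
Apply (I) to the union of the admissible sets provided by (II); the point $\infty$ imposes no condition. We obtain $k\in B_{sa}$ with $m-k\in N$. Hence $C=B+\mathbb C1+N$. If $\phi$ and $\phi'$ agree on $B+\mathbb C1$, they are therefore equal.

Glimm's theorem gives $C=B+\mathbb C1$. Since $m_\infty=0$, we conclude that $m\in B$.

Facts (I) and (II) are symmetric in $A$ and $B$, so also $(U_x^*k_xU_x)_x\in A$ for every $k\in B_{sa}$. Thus $h\mapsto(U_xh_xU_x^*)_x$ is a real-linear bijection $A_{sa}\to B_{sa}$ that preserves squares. Its complexification is a Jordan \*-isomorphism.

Finally, a simple algebra either is $M_2$ or has no two-dimensional irreducible representation. If it is σ-unital, it therefore satisfies the hypotheses. All $\pi_x$ and $\rho_x$ are then faithful. Our map is an isomorphism if $U_x$ is unitary, and an anti-isomorphism if $U_x$ is antiunitary. ∎

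*Proof of Theorem B.* Unitality is a lattice property [AB, §3], so $B$ is unital. Here $X=X_{\ge3}$, $I=A$ and $J=B$.

The algebra $A$ is not scalar along any ultrafilter, since the limit would be a character. By Proposition 3.3, every ultrafilter contains an admissible set. Compactness of the space of ultrafilters shows that $X$ itself is admissible, say $X=S\cup F$.

Proposition 4.1(b) gives $TA_ST^{-1}=B_S$. By (7.1), the formula $\Psi(a)_x=T_xa_xT_x^{-1}$ defines a ring isomorphism $A\to B$. It carries the annihilator of each closed family $p$ onto the annihilator of $\theta p$. So it induces $\Phi$.

For uniqueness, suppose a ring automorphism $\alpha$ of $A$ fixes every $L_\xi$. For fixed $0\ne\xi\in H_x$, the formula $W(a\xi)=\alpha(a)\xi$ defines an additive bijection of $H_x$ with $Wa=\alpha(a)W$. Then $L_{W\zeta}=\alpha(L_\zeta)=L_\zeta$, so $W$ preserves every line. In dimension at least two, such an additive map is a scalar. Hence $\alpha(a)_x=a_x$ for all $a$ and $x$. ∎

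## 8. Proof of Theorem C

We use an inseparable almost disjoint family, in the spirit of Luzin. Let $\mathcal T$ be the set of finite binary strings. For $\alpha\in2^{\mathbb N}$, let $S_\alpha\subset\mathcal T$ be its branch of initial segments. Distinct branches have finite intersection. Let $\Omega\subset2^{\mathbb N}$ be the countable dense set of eventually zero sequences.

For $d\in\{2,3\}$, choose rank-one projections $P,Q_t\in M_d$ with $\operatorname{tr}(PQ_t)=t$. Put $P_\alpha=P$ for $\alpha\in\Omega$, and $P_\alpha=Q_t$ otherwise. In $\ell^\infty(\mathcal T,M_d)$, define
$$e_{\alpha,0}=1_{S_\alpha}P_\alpha,\qquad e_{\alpha,1}=1_{S_\alpha}(1-P_\alpha).$$
These projections are pairwise orthogonal modulo $c_0=c_0(\mathcal T,M_d)$.

- For $d=2$, let $A_t$ be the closed span of $c_0$, the unit, and all $e_{\alpha,j}$.
- For $d=3$, let $C_t$ be the closed span of $c_0$ and all $e_{\alpha,0}$.

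Both are C\*-algebras that are commutative modulo $c_0$. Their irreducible representations are the evaluations at points of $\mathcal T$ and the characters.

**The algebras are not Jordan isomorphic.** Let $\Psi$ be a Jordan \*-isomorphism $A_t\to A_s$ or $C_t\to C_s$. It preserves closed ideals, so it permutes the minimal ideals, which are the summands of $c_0$. Thus
$$\Psi(a)(\sigma n)=\Psi_n(a(n))$$
for a permutation $\sigma$ of $\mathcal T$ and Jordan \*-automorphisms $\Psi_n$ of $M_d$.

Modulo $c_0$, the map $\Psi$ sends minimal projections to minimal projections. So for each $\alpha$ there is $P'_\alpha\in\{P,Q_s,1-P,1-Q_s\}$ such that $\Psi_n(P_\alpha)\to P'_\alpha$ along $S_\alpha$.

Given $\varepsilon>0$, choose $N_\alpha$ such that $\|\Psi_n(P_\alpha)-P'_\alpha\|<\varepsilon$ for all $n\in S_\alpha$ of length at least $N_\alpha$. By Baire's theorem, for some $N$ the set $\{\beta\notin\Omega:N_\beta\le N\}$ is dense in a cylinder. Choose $\alpha\in\Omega$ in that cylinder. Then choose $\beta$ in the set sharing with $\alpha$ an initial segment $n$ of length $\max(N,N_\alpha)$. The number
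$$t=\operatorname{tr}\big(\Psi_n(P_\alpha)\Psi_n(P_\beta)\big)$$
is within $2d\varepsilon$ of $\operatorname{tr}(P'_\alpha P'_\beta)$. Both $P'_\alpha$ and $P'_\beta$ have rank one, so this trace lies in $\{0,s,1-s,1\}$. Since $\varepsilon$ is arbitrary and $s,t\in(0,1/2]$, we get $t=s$.

**The lattices of the $C_t$ are isomorphic.** Choose an invertible $R\in M_3$ with $RPR^*=P$ and $RQ_tR^*=Q_s$. Then $a\mapsto RaR^*$ is a linear order isomorphism $C_t\to C_s$. It induces a lattice isomorphism.

**The lattices of the $A_t$ are isomorphic.** The characters of $A_t$ are the $\chi_{\alpha,j}$, where $\chi_{\alpha,j}(e_{\alpha,j})=1$, and one further character $\chi_\infty$. A family of subspaces consists of projections $p_n\in M_2$ and a set $Z$ of characters. We claim that it is closed exactly when the following hold:

1. if $\chi_{\alpha,j}\notin Z$, then $\|e_{\alpha,j}(n)p_n\|\to0$;
2. if $\chi_\infty\notin Z$, then $Z$ is finite and $\{n:p_n\ne0\}$ is covered by finitely many branches.

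Since $c_0\subset A_t$, the family is closed exactly when, for each $\chi\notin Z$, some $a$ annihilates the family and has $\chi(a)=1$.

For $\chi=\chi_{\alpha,j}$, such an $a$ satisfies $e_{\alpha,j}a\equiv e_{\alpha,j}$ modulo $c_0$, which gives 1. Conversely, under 1 we can take $a(n)=e_{\alpha,j}(n)(1-p_n)$.

For $\chi=\chi_\infty$, approximate such an $a$ by the sum of $1$, a finitely supported element, and a finite combination of the $e_{\alpha,j}$. This shows that $a$ is invertible off finitely many branches and at all but finitely many characters, which gives 2. Conversely, under 2 we can take the indicator function of the complement of a suitable finite union of branches. This proves the claim.

Identify the rank-one projections in $M_2$ with the unit sphere of $\mathbb R^3$, so that orthocomplementation is the antipodal map. Choose $\Lambda\in GL_3(\mathbb R)$ fixing $P$ and sending $Q_t$ to $Q_s$. Then $\vartheta(z)=\Lambda z/\|\Lambda z\|$ is a homeomorphism of the sphere that commutes with orthocomplementation. Extend it by $\vartheta(0)=0$ and $\vartheta(1)=1$ on the trivial projections.

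The bijection $((p_n),Z)\mapsto((\vartheta(p_n)),Z)$ carries conditions 1 and 2 for $A_t$ exactly to the same conditions for $A_s$. It therefore gives a lattice isomorphism, and it preserves orthogonality in both directions. ∎

## References

[AB] C. A. Akemann and T. Bice, *Hereditary C\*-subalgebra lattices*, arXiv:1410.0093.

[BRV] F. Borceux, J. Rosický and G. Van den Bossche, *Quantales and C\*-algebras*, J. London Math. Soc. (2) 40 (1989), 398–404.

[Br] L. G. Brown, *Close hereditary C\*-subalgebras and the structure of quasi-multipliers*, arXiv:1501.07613.

[Di] J. Dixmier, *C\*-algebras*, North-Holland, 1977.

[DN] C. Ding and C.-K. Ng, *Ortho-sets and Gelfand spectra*, arXiv:2106.01697.

[Fe] J. M. G. Fell, *The structure of algebras of operator fields*, Acta Math. 106 (1961), 233–280.

[FL] P. A. Fillmore and W. E. Longstaff, *On isomorphisms of lattices of closed subspaces*, Canad. J. Math. 36 (1984), 820–829.

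[Ga] L. T. Gardner, *On isomorphisms of C\*-algebras*, Amer. J. Math. 87 (1965), 384–396.

[Gh] I. Ghosh, *Jordan reconstruction from lattices of affiliated subspaces*, arXiv:2612.12485.

[Gl] J. Glimm, *A Stone–Weierstrass theorem for C\*-algebras*, Ann. of Math. 72 (1960), 216–244.

[Kn] H. Kneser, *Die Deformationssätze der einfach zusammenhängenden Flächen*, Math. Z. 25 (1926), 362–372.

[Kr] D. Kruml, *Orthoset spectra of C\*-algebras*, conference abstract, www.karlin.mff.cuni.cz/~ssaos/abstracts/david-kruml.pdf.

[Mo] M. Mori, *Lattice isomorphisms between projection lattices of von Neumann algebras*, arXiv:2006.08959.

[Ok] T. Okayasu, *A structure theorem of automorphisms of von Neumann algebras*, Tôhoku Math. J. 20 (1968), 199–206.

[Ro] L. Robert, *On the Lie ideals of C\*-algebras*, J. Operator Theory 75 (2016), 387–408.
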